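# A SHORT PROOF OF THE INVARIANCE PRINCIPLE BEHIND SCORE TESTS OF HOMOGENEITY

Claude

*Autonomous unpublished manuscript*

The null theory of the generalized score tests of Zhu and Zhang rests on their invariance principle for quadratic forms indexed by a parameter. Its proof draws on a martingale central limit theorem, a higher moment inequality for quadratic forms and a chaining bound. We give a short, self-contained proof that needs none of these. The main step is to take a high power of the gradient over the parameter space rather than over the probability space. The original theorem requires moments of order exceeding the dimension of the parameter, whereas uniformly integrable squares turn out to be enough in every dimension. The same estimates give the null limits of the score statistics and the validity of resampling the quadratic form.

**1. Introduction.** When a mixed effects model is fitted to clustered data, an early question is whether the random effects are needed at all. Score tests answer it from the null fit alone; see [3, 10, 11]. With several random effects, the shape of their covariance matrix is not identified under the null hypothesis, and the score becomes a process indexed by that shape. Weak convergence of such a process is the starting point of the limit theory; see [6] for a recent account.

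EXAMPLE 1 (Random intercept and slope). Suppose that each cluster in a generalized linear model has its own intercept and slope, with covariance matrix $\sigma_TW(\gamma)$, where $W(\gamma)$ has trace one. Homogeneity means $\sigma_T=0$. In that case $\gamma$, which encodes a correlation and a variance ratio, disappears from the likelihood.

The difficult part of the score in such models has the form

$$
X_P(\gamma)=\sum_{j\ne k}c_{jk}(\gamma)x_jx_k=x^TC(\gamma)x,\qquad \gamma\in\Gamma, \tag{1}
$$

where $x_1,\dots,x_N$ are independent standardized variables and $\Gamma\subset\mathbb R^q$ is compact and convex. The central result of Zhu and Zhang ([17], Theorem 3) is that $X_P$ converges weakly to a Gaussian process. A proof has to settle two issues: (a) the finite-dimensional limits and (b) tightness. In [17], issue (a) is referred to martingale limit theory for quadratic forms [8, 12]. Issue (b) is referred to a $p$th moment inequality for quadratic forms [12] and to the chaining bound of [16], Theorem 2.2.4. This is why the $x_k$'s are assumed to have moments of order $p>\max(q,2)$.

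We settle (b) by differentiating twice. The gradient of $X_P$ is again a quadratic form. The squared norm of $L^{2q}(\Gamma)$ has a bounded second derivative along every line, so the mean squared norm of this gradient is bounded just as a variance is. That norm in turn controls the modulus of continuity. Only means and variances of the $x_k$'s enter. For (a), we replace the $x_k$'s by normal variables one at a time and diagonalize. Beyond calculus and Hölder's inequality, the proof uses only Lyapunov's central limit theorem, the Cramér–Wold device, and the theorems of Arzelà–Ascoli and Prohorov.

Each ingredient has a history. Lemma 1 below is the 2-smoothness of $L^p$ [1, 13]. Lemma 2 is Morrey's inequality [7], a familiar substitute for chaining. The closest precedent for our treatment of (b) is due to Zinn [18], who derived the Jain–Marcus theorem [9] for linear sums from a type 2 inequality. Lemma 3 is a classical type of result [4, 8, 14]; see [5] for rates. Its proof is Lindeberg's replacement method, in the spirit of Rotar' [14] and Chatterjee [2]. Our contribution is to combine these ideas so that the whole invariance principle becomes elementary and its dimension-dependent moment condition disappears. All three lemmas are proved in full.

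**2. Score test statistics of homogeneity.**

2.1. *The statistics.* We recall the construction of [17]. Let $U_k$ and $-V_k$ be the first two derivatives, at zero, of the log density of observation $k$ with respect to its random effect term. Let $\sigma_Tb_{jk}(\gamma)$ be the covariance of the $j$th and $k$th such terms. The score for $\sigma_T$ at zero is proportional to $T_P+T_O$, where

$$
T_P(\gamma)=\sum_{j\neq k}b_{jk}(\gamma)U_jU_k,\qquad T_O(\gamma)=\sum_kb_{kk}(\gamma)(U_k^2-V_k).
$$

Write $x_k$ and $y_k$ for the standardized versions of $U_k$ and $U_k^2-V_k$. Under the null hypothesis, the pairs $(x_k,y_k)$ are independent and centered. Standardizing $T_P$, $T_O$ and their sum gives (1) and

$$
X_O(\gamma)=\sum_kd_k(\gamma)y_k,\qquad X_S=\lambda_NX_P+(1-\lambda_N^2)^{1/2}X_O,
$$

where $\lambda_N(\gamma)^2$ is the share of the variance due to $T_P(\gamma)$.

The fixed effect and dispersion parameters $\xi$ must be estimated. Let $x_k(h)$ and $y_k(h)$ be obtained by evaluating $U_k$ and $V_k$ at $\xi_*+N^{-1/2}h$, where $\xi_*$ is the true value, and put $\hat h=N^{1/2}(\hat\xi-\xi_*)$. The feasible processes are

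$$
\hat X_P=\hat a_P\sum_{j\ne k}c_{jk}\,x_j(\hat h)x_k(\hat h),\qquad 
\hat X_O=\hat a_O\sum_ke_k\,y_k(\hat h),\qquad 
\hat X_S=\hat\lambda\hat X_P+(1-\hat\lambda^2)^{1/2}\hat X_O .
$$

Here $e_k(\gamma)$ is $d_k(\gamma)$ rescaled by the asymptotic variance that accounts for estimation. The factors $\hat a_P(\gamma)$ and $\hat a_O(\gamma)$ are ratios of true to estimated standard deviations, and $\hat\lambda(\gamma)$ is the estimated weight. The test statistics are $S_\bullet=\sup_\gamma\max\{\hat X_\bullet(\gamma),0\}^2$ for $\bullet=P,O,S$.

2.2. *Resampling.* To simulate the law of $X_P$, one draws independent standard normal variables $v_{jk}$, one for each ordered pair and independent of the data, and forms

$$
X_P^{(r)}(\gamma)=\sqrt2\sum_{j\ne k}c_{jk}(\gamma)x_jx_kv_{jk}.
$$

We write $E_V$ for expectation given the data.

**3. Asymptotic null distributions.** The symbol $\Rightarrow$ denotes weak convergence in the uniform metric as $N\to\infty$. All variables and coefficients may depend on $N$. Regularity conditions and proofs are collected in the Appendix.

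3.1. *The invariance principle.* Our main theorem requires that the $x_k^2$'s be uniformly integrable, that the eigenvalues of $C(\gamma)$ tend to zero, that the Lipschitz constants of its entries have a bounded sum of squares, and that $\sum_{j\neq k}c_{jk}(\gamma)c_{jk}(\gamma')$ have a limit $\rho(\gamma,\gamma')$.

THEOREM 1. *Under conditions* (C1)–(C4), *$X_P\Rightarrow G_P$, where $G_P$ is a centered Gaussian process with continuous paths and covariance function $2\rho$.*

Theorem 1 contains Theorem 3 of [17]; the hypotheses are compared in Remark 1. For variables with a fixed common law, a finite variance suffices whatever the value of $q$. Uniform integrability cannot simply be deleted: if $x_k=\pm N$ with probability $1/(2N^2)$ each and $x_k=0$ otherwise, then $X_P$ vanishes identically with probability tending to one.

3.2. *Consequences for the score tests.* We first add a linear term, which may depend on the $x_k$'s.

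THEOREM 2. *Under conditions* (A1)–(A4), *$(X_P,\sum_kw_k)\Rightarrow(G_P,G_O)$, where $G_P$ and $G_O$ are independent centered Gaussian processes with continuous paths.*

Take $w_k=d_ky_k$, and suppose that $\lambda_N$ converges uniformly to a continuous function. Then $X_P$, $X_O$ and $X_S$ all have centered Gaussian limits, which is Theorem 1 of [17]. The next result is the counterpart of Theorem 2 there.

THEOREM 3. *Under conditions* (B1)–(B5), *$(\hat X_P,\hat X_O,\hat X_S)\Rightarrow(G_P,G_O,G_S)$, where $G_P$ and $G_O$ are as in Theorem 2 and $G_S=\lambda G_P+(1-\lambda^2)^{1/2}G_O$. Consequently, $S_\bullet$ converges in distribution to $\sup_\gamma\max\{G_\bullet(\gamma),0\}^2$ for $\bullet=P,O,S$.*

Finally, let $BL_1$ be the set of functions on $\ell^\infty(\Gamma)$ that are 1-Lipschitz and bounded by one in absolute value. The following is Theorem 4 of [17] without its fourth moment assumption.

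THEOREM 4. *Under conditions* (C1)–(C4), *$\sup_{f\in BL_1}|E_Vf(X_P^{(r)})-Ef(G_P)|\to0$ in probability.*

**4. Discussion.** Tightness on a $q$-dimensional set is usually obtained from an exponent larger than $q$. Chaining places that exponent on the observations. Here it is placed on the derivatives of the coefficients, which are bounded, so it costs nothing. One estimate then serves for the quadratic term, the linear term, the Taylor remainder and the resampled process.

The argument depends on $\Gamma$ being finite-dimensional, so it does not address the arbitrary index sets raised in [17]. Also, the negligible effect of estimating $\xi$ on the quadratic term is a hypothesis of Theorem 3, as it is of Theorem 2 in [17]. Theorem 5 of that paper gives sufficient conditions for it, which we neither use nor reprove.

## APPENDIX: PROOFS AND TECHNICAL DETAILS

We write $\|A\|_{op}$ for the largest absolute eigenvalue of a symmetric matrix, $\|A\|_F$ for its Frobenius norm, and $\operatorname{Lip}(f)$ for the Lipschitz constant of $f$. Tightness is trivial if $\Gamma$ is a point. Otherwise, passing to its affine hull, we may assume that $\Gamma$ has interior points and $q\ge1$. Let $\Delta$ be its diameter and $\mu$ the uniform distribution on it. Put

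$$
p=2q,\qquad \|f\|=\Big(\int f^p\,d\mu\Big)^{1/p},\qquad H(f)=\sup_{\gamma\ne\gamma'}\frac{|f(\gamma)-f(\gamma')|}{|\gamma-\gamma'|^{1/2}}.
$$

By Rademacher's theorem, a Lipschitz function is differentiable almost everywhere, with $|\partial_lf|\le \operatorname{Lip}(f)$ for $l=1,\dots,q$. This fact is not needed for the smooth coefficients considered in [17].

### A.1. Regularity conditions of Theorem 1.

(C1) For each $N$, the $x_k$'s are independent with mean zero and variance one. The $x_k^2$'s are uniformly integrable over $k$ and $N$.

(C2) For each $\gamma$, the matrix $C(\gamma)$ is symmetric with zero diagonal, and $\|C(\gamma)\|_{op}\to0$.

(C3) There is a constant $L$ such that $\sum_{j\ne k}\operatorname{Lip}(c_{jk})^2\le L^2$ for all $N$.

(C4) For all $\gamma,\gamma'$, the sum $\sum_{j\ne k}c_{jk}(\gamma)c_{jk}(\gamma')$ converges to a finite limit $\rho(\gamma,\gamma')$.

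REMARK 1. Each condition follows from the one with the same label in [17]. Bounded moments of an order above two give (C1). Condition (C2) is assumed there uniformly in $\gamma$, with the normalization $\|C(\gamma)\|_F=1$. Condition (C3) there bounds $\sum_{j\ne k}\sup_\gamma(\partial_lc_{jk})^2$, uniformly in $N$ as its use requires, and this gives our (C3) because $\Gamma$ is convex. The second derivatives assumed there are not needed. The limiting covariance is printed as $\rho$ in the statement in [17], but the normalization and the proof there both give $2\rho$.

LEMMA 1. *Let $D_1,\dots,D_n$ be jointly measurable random functions on $\Gamma$ with $E\|D_k\|^2<\infty$. Suppose that, for a fixed filtration and almost every $\gamma$, the $D_k(\gamma)$'s are martingale differences. Then*

$$
E\Big\|\sum_kD_k\Big\|^2\le(p-1)\sum_kE\|D_k\|^2 .
$$

PROOF. Fix $u,v\in L^p(\mu)$. Consider the polynomial $g(t)=\int(u+tv)^p\,d\mu$ and the function $\varphi(t)=g(t)^{2/p}=\|u+tv\|^2$. If $g$ has no real zero, then concavity of $s^{2/p}$ and Hölder's inequality give

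$$
\varphi''\le\frac2p\,g^{2/p-1}g''=2(p-1)\,g^{2/p-1}\int(u+tv)^{p-2}v^2\,d\mu\le2(p-1)\|v\|^2 .
$$

If $g(t_0)=0$, then $\varphi(t)=(t-t_0)^2\|v\|^2$ and the same bound holds. Taylor's formula yields

$$
\|u+v\|^2\le\|u\|^2+2\int u^*v\,d\mu+(p-1)\|v\|^2,
$$

where $u^*=\|u\|^{2-p}u^{p-1}$, read as zero if $u=0$.

Take $u=D_1+\dots+D_{k-1}$ and $v=D_k$. Since $\int|u^*v|\,d\mu\le\|u\|\,\|v\|$, Fubini's theorem applies and shows that the middle term has mean zero. Take expectations and sum over $k$. $\square$

LEMMA 2. *Every Lipschitz function $f$ on $\Gamma$ satisfies $H(f)\le5\Delta^{1/2}\sum_{l=1}^q\|\partial_lf\|$.*

PROOF. Let $m=\sum_l\|\partial_lf\|$, let $Z$ have law $\mu$, and define $f_s(\gamma)=Ef((1-s)\gamma+sZ)$, so that $f_0=f$. For $0<s\le1$, the point $(1-s)\gamma+sZ$ is uniformly distributed on a subset of $\Gamma$ of $\mu$-measure $s^q$. By Hölder's inequality,

$$
E|\nabla f((1-s)\gamma+sZ)|\le s^{-q/p}m=s^{-1/2}m .
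$$

Differentiating under the expectation, which dominated convergence permits, we get $|\partial_sf_s|\le\Delta ms^{-1/2}$ and $|\nabla f_s|\le ms^{-1/2}$. Hence $|f_s-f|\le2\Delta ms^{1/2}$, and

$$
|f(\gamma)-f(\gamma')|\le4\Delta ms^{1/2}+ms^{-1/2}|\gamma-\gamma'| .
$$

Choose $s=|\gamma-\gamma'|/\Delta$. $\square$

LEMMA 3. *Assume* (C1). *Let $A=(a_{jk})$ be symmetric with zero diagonal, and suppose that $\|A\|_{op}\to0$ and $2\|A\|_F^2\to\sigma^2$. Then $x^TAx$ converges in distribution to $N(0,\sigma^2)$.*

PROOF. Choose $M\to\infty$ so slowly that $M^2\|A\|_{op}\to0$. Let $\bar x_k$ be $x_k\mathbf 1(|x_k|\le M)$, centered and scaled to unit variance. By uniform integrability, $\eta=\max_kE(x_k-\bar x_k)^2\to0$, and $|\bar x_k|\le3M$ for large $N$. The variables $x_jx_k-\bar x_j\bar x_k$, $j<k$, are orthogonal, so

$$
E(x^TAx-\bar x^TA\bar x)^2\le8\eta\|A\|_F^2\to0 .
$$

We may therefore assume that $|x_k|\le3M$ and $M\geq1$.

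Let $z_1,\dots,z_N$ be standard normal variables, independent of each other and of $x$. All the $x_k$'s and $z_k$'s have fourth moment at most $9M^2$ and third absolute moment at most $3M$. Replace $x_k$ by $z_k$ for $k=1,\dots,N$ in turn. Step $k$ changes the form from $R_k+2x_k\ell_k$ to $R_k+2z_k\ell_k$, where

$$
\ell_k=\sum_{j<k}a_{jk}z_j+\sum_{j>k}a_{jk}x_j
$$

and $(R_k,\ell_k)$ is independent of $(x_k,z_k)$. Put $\sigma_k^2=\sum_ja_{jk}^2\le\|A\|_{op}^2$. Expanding the powers gives $E\ell_k^2=\sigma_k^2$ and $E\ell_k^4\le9M^2\sigma_k^4$, whence $E|\ell_k|^3\le3M\sigma_k^3$.

Since $x_k$ and $z_k$ share their first two moments, Taylor's formula shows that step $k$ changes the characteristic function at $t$ by at most

$$
\tfrac16|2t|^3\,(E|x_k|^3+E|z_k|^3)\,E|\ell_k|^3\le24|t|^3M^2\sigma_k^3 .
$$

The sum over $k$ is at most $24|t|^3M^2\|A\|_{op}\|A\|_F^2$, which tends to zero.

The eigenvalues $\theta_j$ of $A$ sum to zero, so $z^TAz$ has the law of $\sum_j\theta_j(z_j^2-1)$. Its variance tends to $\sigma^2$, and $\sum_j|\theta_j|^3\le\|A\|_{op}\|A\|_F^2\to0$. Lyapunov's theorem, or Chebyshev's inequality if $\sigma=0$, finishes the proof. $\square$

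PROOF OF THEOREM 1. Write $\partial_lX_P=2\sum_kx_kT_k$, where $T_k=\sum_{j<k}x_j\,\partial_lc_{jk}$. Apply Lemma 1 to the outer sum and then to each $T_k$:

$$
E\|\partial_lX_P\|^2\le4(p-1)\sum_kE\|T_k\|^2\le4(p-1)^2\sum_{j<k}\|\partial_lc_{jk}\|^2\le2(p-1)^2L^2 .
$$

By Lemma 2, $EH(X_P)$ is bounded in $N$. So is $EX_P(\gamma_0)^2=2\|C(\gamma_0)\|_F^2$ for any fixed $\gamma_0$. Markov's inequality and the Arzelà–Ascoli theorem show that $X_P$ is tight in the space of continuous functions on $\Gamma$.

A linear combination $\sum_i\alpha_iX_P(\gamma_i)$ equals $x^TAx$ with $A=\sum_i\alpha_iC(\gamma_i)$. By (C2) and (C4),

$$
\|A\|_{op}\to0,\qquad 2\|A\|_F^2\to2\sum_{i,i'}\alpha_i\alpha_{i'}\rho(\gamma_i,\gamma_{i'}).
$$

Lemma 3 and the Cramér–Wold device identify the finite-dimensional limits. Prohorov's theorem then gives both the existence of a continuous $G_P$ and the convergence. $\square$

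### A.2. Regularity conditions of Theorem 2.

(A1) The $x_k$'s have mean zero and variance one. Condition (C2) holds, $\|C(\gamma)\|_F=O(1)$ for each $\gamma$, and $X_P\Rightarrow G_P$ for a continuous centered Gaussian process $G_P$.

(A2) The $w_k$'s are centered random functions on $\Gamma$, the pairs $(x_k,w_k)$ are independent, and $\sum_kE\operatorname{Lip}(w_k)^2=O(1)$.

(A3) For each $\gamma$ and $\varepsilon>0$, $\sum_kE[w_k(\gamma)^2\mathbf 1(|w_k(\gamma)|>\varepsilon)]\to0$.

(A4) For all $\gamma,\gamma'$, the sum $\sum_kE[w_k(\gamma)w_k(\gamma')]$ has a finite limit.

REMARK 2. Conditions (C1)–(C4) imply (A1) by Theorem 1. The proof below uses the differential equation method of Tikhomirov [15]. Joint limits of linear and quadratic forms were obtained earlier in [8].

PROOF OF THEOREM 2. For almost every $\gamma$, the derivatives $\partial_lw_k(\gamma)$ exist almost surely and are centered, by dominated convergence. Lemmas 1 and 2 give

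$$
EH\Big(\sum_kw_k\Big)\le5q\Big\{\Delta(p-1)\sum_kE\operatorname{Lip}(w_k)^2\Big\}^{1/2}. \tag{2}
$$

With (A4), this proves tightness.

For the finite-dimensional limits, let $Q=x^TAx$ be a linear combination of values of $X_P$. Let $w_k$ now stand for a fixed linear combination of values of the function $w_k$; these variables still satisfy the Lindeberg condition. With $\tau_k^2=Ew_k^2$, we have $\max_k\tau_k\to0$ and $\sum_k\tau_k^2\to\tau^2$, say. For $0\le s\le1$, put

$$
Y=Q+s\sum_kw_k,\qquad \phi(s)=Ee^{iY}.
$$

It suffices to show that $\phi(1)=e^{-\tau^2/2}\phi(0)+o(1)$.

Let $\ell_k=(Ax)_k$, $\sigma_k^2=E\ell_k^2$, $u_k=2x_k\ell_k+sw_k$ and $Y_k=Y-u_k$. Then $(Y_k,\ell_k)$ is independent of $(x_k,w_k)$. Since $Eu_k^2\le(2\sigma_k+\tau_k)^2$, we have $\sum_kEu_k^2=O(1)$ and $\max_kEu_k^2\to0$. Expand $e^{iu_k}$ to first order in $\phi'(s)=i\sum_kE[w_ke^{iY_k}e^{iu_k}]$. For every $\varepsilon>0$, the total remainder is at most

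$$
\sum_kE[|w_k|\min(u_k^2,2|u_k|)]\le\varepsilon\sum_kEu_k^2+2\Big\{\sum_kE[w_k^2\mathbf 1(|w_k|>\varepsilon)]\sum_kEu_k^2\Big\}^{1/2},
$$

so it is $o(1)$. With $\kappa_k=E[x_kw_k]$, we obtain, uniformly in $s$,

$$
\phi'(s)=-\sum_kE[(2\kappa_k\ell_k+s\tau_k^2)e^{iY_k}]+o(1).
$$

As $|\kappa_k|\le\tau_k$, replacing each $Y_k$ by $Y$ costs at most $\sum_k(2\tau_k\sigma_k+\tau_k^2)(Eu_k^2)^{1/2}=o(1)$. Moreover,

$$
E\Big(\sum_k\kappa_k\ell_k\Big)^2=|A\kappa|^2\le\|A\|_{op}^2\sum_k\tau_k^2\to0 .
$$

Thus $\phi'(s)=-s\tau^2\phi(s)+o(1)$ uniformly in $s$. Multiply by $e^{s^2\tau^2/2}$ and integrate over $[0,1]$. $\square$

### A.3. Regularity conditions of Theorem 3.

Below, "uniformly" refers to $\gamma\in\Gamma$ and $|h|\le M$, and the conditions are required for every fixed $M$. Put $r_k(h)=y_k(h)-y_k-h^T\nabla y_k(0)$.

(B1) Uniformly in probability, $\hat a_P\to1$, $\hat a_O\to1$ and $\hat\lambda\to\lambda$, where $\lambda$ is a continuous function with values in $[0,1]$.

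(B2) For each $h$, $\max_k\operatorname{Var}r_k(h)\to0$. The quantities $\max_kE\operatorname{Lip}(r_k)^2$ (on $|h|\le M$), $\sup_\gamma\sum_ke_k(\gamma)^2$ and $\sum_k\operatorname{Lip}(e_k)^2$ are bounded in $N$. Also, $\sum_ke_k(\gamma)Er_k(h)\to0$ uniformly.

(B3) We have $\hat h=N^{-1/2}\sum_kF_k+o_p(1)=O_p(1)$, where $F_k$ is a centered function of observation $k$. Also, $\sum_ke_k(\gamma)\nabla y_k(0)=J_N(\gamma)+o_p(1)$ uniformly, with $J_N$ nonrandom and uniformly bounded.

(B4) Conditions (A1)–(A4) hold with $w_k=e_ky_k+N^{-1/2}J_N^TF_k$.

(B5) Uniformly, $\sum_{j\ne k}c_{jk}(\gamma)\{x_j(h)x_k(h)-x_jx_k\}=o_p(1)$.

REMARK 3. These are conditions (B1)–(B8) of [17] in the form in which the proof there uses them, with $J_N$ rescaled and its sign absorbed. We have written out three requirements that are implicit in that proof: the eigenvalue condition, the negligible mean of the remainder in (B2), and the boundedness of $J_N$.

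PROOF OF THEOREM 3. Consider

$$
W(\gamma,h)=\sum_ke_k(\gamma)\{r_k(h)-Er_k(h)\}
$$

on the compact convex set $\Gamma\times\{|h|\le M\}$. Because $r_k(0)=0$, its $k$th summand has Lipschitz constant at most

$$
\{\sup|e_k|+M\operatorname{Lip}(e_k)\}\{\operatorname{Lip}(r_k)+E\operatorname{Lip}(r_k)\}.
$$

Since $\sup|e_k|\le|e_k(\gamma_0)|+\Delta\operatorname{Lip}(e_k)$, the mean squares of these constants have a bounded sum by (B2). Thus (2), applied on the product set, bounds $EH(W)$. The variance of $W$ tends to zero at each point, so a finite net shows that $\sup|W|=o_p(1)$.

By (B2) and (B3), uniformly in $\gamma$,

$$
\sum_ke_ky_k(\hat h)=\sum_ke_ky_k+J_N^T\hat h+o_p(1)=\sum_kw_k+o_p(1).
$$

By (B5), the quadratic term is $X_P+o_p(1)$. Theorem 2, condition (B1), Slutsky's lemma and the continuous mapping theorem give the assertions. $\square$

### A.4. The resampled process.

PROOF OF THEOREM 4. Given the data, $X_P^{(r)}$ is centered Gaussian. Its covariance at $(\gamma,\gamma')$ is $2\sum_{j\ne k}\omega_{jk}x_j^2x_k^2$, where $\omega_{jk}=c_{jk}(\gamma)c_{jk}(\gamma')$. By the Cauchy–Schwarz inequality,

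$$
B=\sup_N\sum_{j,k}|\omega_{jk}|<\infty,\qquad 
\beta_N=\max_j\sum_k|\omega_{jk}|\le\|C(\gamma)\|_{op}\|C(\gamma')\|_{op}\to0 .
$$

Fix $M$, and truncate each $x_k$ to $x_k\mathbf 1(|x_k|\le M)$. This changes $\sum\omega_{jk}x_j^2x_k^2$ by at most $2B\max_kE[x_k^2\mathbf 1(|x_k|>M)]$ in $L^1$, and hence changes its mean by no more. Terms without a common index are independent, so the truncated sum has variance at most $4M^8B\beta_N$. Letting $N\to\infty$ and then $M\to\infty$, we see that the conditional covariance converges in probability to $2\rho(\gamma,\gamma')$.

The summands of $X_P^{(r)}$ are martingale differences when the data are revealed first and the $v_{jk}$'s one at a time. Lemma 1 gives $E\|\partial_lX_P^{(r)}\|^2\le2(p-1)L^2$, so $EH(X_P^{(r)})$ is bounded by Lemma 2.

Let $\pi$ map $\Gamma$ to a finite $\delta$-net, moving no point by more than $\delta$. The supremum in the theorem is at most

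$$
\delta^{1/2}E_VH(X_P^{(r)})+\sup_{f\in BL_1}|E_Vf(X_P^{(r)}\circ\pi)-Ef(G_P\circ\pi)|+E\min\{2,\sup|G_P-G_P\circ\pi|\}.
$$

The middle term compares two centered normal laws of fixed dimension whose covariance matrices agree in the limit, so it tends to zero in probability. The first term has mean $O(\delta^{1/2})$, uniformly in $N$. The last tends to zero with $\delta$ because $G_P$ is continuous. $\square$
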